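\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rk}{\mathrm{rk}}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Simulating thermal boundary conditions of spin-lattice models with ranked weighted averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted average method for thermal boundary conditions keeps temperature chaos from
removing a boundary condition from a simulation. It does not protect the states within a
boundary condition, which can be lost in the same way. In this work, I introduce a version of
population annealing that detects these states from overlaps and allocates replicas by their
rank as well as their weight. Three results are proved. On every sample, its unbiased
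estimators have no larger variance than those of the weighted average method or the diffusion
method run with one third of the population. Under a local equilibrium condition, the required
population depends on the number of competing states and not on how small their weights
become. Finally, on an explicit family of three-dimensional samples of linear size $L$, the new
method needs polynomial work, while both earlier methods, in population annealing and in
parallel tempering, need $e^{\Omega(L^2)}$ work, as does annealing without resampling.
\end{abstract}

\maketitle

\section{INTRODUCTION}

In thermal boundary conditions (TBC), the $K=2^d$ periodic and antiperiodic boundary conditions
of a $d$-dimensional lattice form one Boltzmann ensemble \cite{TBC,TC}. The ensemble was first
simulated with population annealing (PA) \cite{HI,Machta,pamc} by letting each replica carry
its boundary condition through the resampling steps. This is the diffusion method (DF). Because
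of temperature chaos, a boundary condition that dominates at low temperature can be so light
at a higher temperature that it dies out. Wang \cite{Wang} removed this problem with the
weighted average method (WA), in which the boundary conditions are simulated separately and
combined using their free energies. He found numerically that WA is more efficient and more
accurate than DF, in both PA and parallel tempering (PT).

WA can protect only what is labelled in advance. Inside one boundary condition it is ordinary
PA or PT, so a state whose relative weight dips to $p$ receives a fraction $p$ of the replicas.
Later work has improved the schedules \cite{Barzegar}, the weighted estimators \cite{Ebert}
and the dynamics \cite{Chilin}. The dependence on $p$ is also present in the rigorous theory.
For PT it is the persistence obstruction of Woodard, Schmidler and Huber \cite{WSH}. PA has been
analyzed under local mixing assumptions in Refs.~\cite{Schweizer,PJT,MS,LSG}, and the
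finite-population guarantees of Refs.~\cite{MS,LSG} require a population that grows as a power
of the inverse of the smallest mode weight along the schedule. Annealed importance sampling
\cite{Neal,Agarwal} avoids extinction by never resampling, but then it cannot replace replicas
that have frozen into wrong states \cite{Schweizer}.

Here I extend the protection of WA to states that are not known beforehand, while retaining
resampling. The ranked weighted average method (RWA) gives the $k$th heaviest group of nearby
replicas a share of the population of order $1/k$, up to logarithms, however small its weight
is. Theorem~\ref{thm:dom} shows that RWA never loses more than a factor of three in population
to WA or DF. Theorem~\ref{thm:rank} bounds its error in terms of the number of competing states,
with no lower bound on their weights. Theorem~\ref{thm:sep} shows that its gain over WA can be
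exponential. All results are analytical, and no simulations are reported.

Several ingredients are borrowed. Splitting and pruning with compensating weights is the
weighted ensemble method \cite{HK}, which is known to allow adaptive bins \cite{ZJZ} and has a
martingale analysis \cite{Aristoff}. Dividing a weight by that of its neighborhood is a form of
fitness sharing \cite{GR}. Particle filters that maintain separate clusters \cite{VDP} or keep
light particles \cite{GL} pursue a similar aim. Harmonic budgets appear in best-arm
identification \cite{ABM}, and defensive mixtures in importance sampling \cite{Hesterberg}. The
proofs adapt the two-replica second moment formula of Ref.~\cite{CDG} and the truncation
argument of Ref.~\cite{CD}. To my knowledge, the ranked rule, its error bound and the
separation from WA are new.

Section~\ref{model} defines the model, the estimators and the methods. The three theorems are
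proved in Sec.~\ref{result}, and Sec.~\ref{conclusion} discusses their scope and what remains
open.

\section{MODELS, OBSERVABLES AND METHODS}
\label{model}

\subsection{The Edwards-Anderson model}

A configuration $x=(i,S)$ consists of a boundary condition $i\in\{1,\dots,K\}$ and $N=L^d$ Ising
spins. Its energy is
\begin{equation}
H(x)=-\sum_{\langle uv\rangle}J^{(i)}_{uv}S_uS_v ,
\end{equation}
where $J^{(i)}$ is obtained from the couplings $J$ by reversing the sign of the bonds that cross
an antiperiodic boundary. There are $2^\nu$ configurations, with $\nu=N+d$. The couplings are
fixed and arbitrary, and $\E$ refers to the randomness of the simulation.

For a schedule $0=\beta_0<\beta_1<\dots<\beta_n$, let $Z_t$ and $\pi_t$ be the partition
function and Gibbs distribution of the TBC ensemble at $\beta_t$. The sweeps at $\beta_t$ define
a Markov kernel $P_t$ that preserves $\pi_t$ and does not change $i$. The distance between two
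configurations is the number of spins on which they differ if they have the same boundary
condition, and is infinite otherwise. Within a boundary condition it equals $N(1-q)/2$, where
$q$ is the spin overlap.

\subsection{Observables}
\label{obs}

Replica $a$ has a configuration $x_a$ and a weight $w_a>0$. Write $w(C)$ for the total weight of
the replicas in a set $C$, $W_i$ for that in boundary condition $i$, and $W=\sum_iW_i$. The run
starts with a Poisson number of independent uniform replicas, of mean $R$, each with weight
$2^\nu/R$. Step $t=1,\dots,n$ has three parts.
\begin{enumerate}
\item Multiply each $w_a$ by $e^{-(\beta_t-\beta_{t-1})H(x_a)}$.
\item Compute numbers $u_a>0$ from the population. Independently for each $a$, replace replica
$a$ by a Poisson number of copies with mean $u_a$, each with weight $w_a/u_a$.
\item Apply $P_t$ independently to every copy.
\end{enumerate}
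Denote the sum $Z_t^{-1}\sum_aw_af(x_a)$ by $\xi_t(f)$ after part 1 and by $\gamma_t(f)$ after
part 3. The factor $Z_t^{-1}$ is used only in the analysis. For any choice of the $u_a$,
induction on $t$ gives
\begin{equation}
\E\,\xi_t(f)=\E\,\gamma_t(f)=\pi_t(f). \label{unbiased}
\end{equation}
After part 1, $W_i$ and $W$ are the estimates of $e^{-\beta_tF_i}$ and $e^{-\beta_tF}$, and
$W_i/W$ is the estimate of the boundary condition weight $p_i$. A thermal average is estimated by
$\gamma_t(f)/\gamma_t(1)$, taken to be zero for an empty population.

All these quantities are controlled by one bound. Suppose that
\begin{equation}
\E|\gamma_n(f)-\pi_n(f)|\le\epsilon\quad\text{for every $f$ with }|f|\le1. \label{goal}
\end{equation}
Then $W_i/Z_n$ and $W/Z_n$ have mean absolute error at most $\epsilon$, since they are
conditional expectations of the corresponding $\gamma_n(f)$. Thermal averages have error at most
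$2\epsilon$, since $|\gamma_n(f)/\gamma_n(1)-\gamma_n(f)|\le|\gamma_n(1)-1|$. A two-replica
observable bounded by one, such as the probability that $|q|\le0.2$, can be measured between
two independent runs. Conditioning on one run at a time bounds its error by $4\epsilon$.

\subsection{The diffusion and weighted average methods}

The two methods of Ref.~\cite{Wang} correspond to
\begin{equation}
u_a^{\rm DF}=R\,\frac{w_a}{W},\qquad u_a^{\rm WA}=\frac RK\,\frac{w_a}{W_{i(a)}},
\end{equation}
where $i(a)$ is the boundary condition of replica $a$. The second rule runs $K$ independent
populations of mean size $R/K$, and the ratio $\gamma_t(f)/\gamma_t(1)$ is their
free-energy-weighted average. Annealed importance sampling omits part 2.

\subsection{The ranked weighted average method}

Fix a radius $r$. Let $V_a$ be the total weight of the replicas within distance $r$ of $x_a$,
including $a$ itself, and define
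\begin{equation}
\rk_a=1+\sum_{b:\,V_b\ge V_a}\frac{w_b}{V_b}.
\end{equation}
Suppose, for illustration, that the population consists of groups of diameter at most $r$ that
are more than $r$ apart and have distinct weights. Then $V_a$ is the weight of the group
containing $a$, and $\rk_a=k+1$ in the $k$th heaviest group. The definition itself requires no
such structure.

To avoid choosing $r$, use all $m=1+\lceil\log_2N\rceil$ radii $r=1,2,4,\dots,2^{m-1}$. With
$\ell=\ln(1+2R)$, RWA is the rule
\begin{equation}
u_a=\frac13\left[u_a^{\rm DF}+u_a^{\rm WA}
+\frac{R}{m\ell}\sum_r\frac{w_a}{V_a^{(r)}\,\rk_a^{(r)}}\right]. \label{rule}
\end{equation}
It has no parameter beyond those of PA. Evaluating it directly takes $O(R^2N)$ operations per
step, up to logarithms, in addition to the sweeps.

\begin{lemma}\label{lem:rank}
Fix $r$ and a population of size $R'$.
(i) $\sum_aw_a/(V_a\rk_a)\le\ln(1+R')$.
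(ii) If $C_1,\dots,C_M$ are sets of diameter at most $r$, and $O$ is the complement of their
union, then $V_a\rk_a\le(M+1)V_a+w(O)$ for every $a$.
\end{lemma}

\begin{pf}
(i) Order the replicas by decreasing $V_a$ and put $\sigma_a=\sum_{b\le a}w_b/V_b\le R'$. Then
$\rk_a\ge1+\sigma_a$, so the $a$th term is at most
$\int_{\sigma_{a-1}}^{\sigma_a}dz/(1+z)$.
(ii) Every replica $b$ in $C_k$ has $V_b\ge w(C_k)$, so these replicas together contribute at
most one to $\rk_a$. The replicas in $O$ with $V_b\ge V_a$ contribute at most $w(O)/V_a$.
\end{pf}

By (i), $\sum_au_a\le R$ whenever the population has at most $2R$ members. A Poisson variable of
mean at most $R$ exceeds $2R$ with probability at most $(e/4)^R\le e^{-R/3}$. The population
therefore stays below $2R$ throughout, except with probability $(n+1)e^{-R/3}$. A boundary
condition that is present dies out in a given step with probability at most $e^{-R/(3K)}$,
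whatever its weight.

\section{Results}
\label{result}

In this section, I compare RWA with DF and WA on an arbitrary sample (Sec.~\ref{any}), bound its
error in terms of rank (Sec.~\ref{rank}), and examine a family of hard samples
(Sec.~\ref{hard}).

Two identities are used throughout. Put $g_t=\pi_t/\pi_{t-1}$, so that
$\xi_t(f)=\gamma_{t-1}(g_tf)$, and define
\begin{equation}
h_n^f=f,\qquad h_{t-1}^f=g_t\,P_th_t^f .
\end{equation}
Write $h_t$ for $h_t^f$ with $f=1$. If $|f|\le1$, then $|h_t^f|\le h_t$. The first identity is
the martingale decomposition
\begin{equation}
\gamma_n(f)-\pi_n(f)=\big[\gamma_0(h_0^f)-\pi_0(h_0^f)\big]
+\sum_{t=1}^n\big[\gamma_t(h_t^f)-\xi_t(P_th_t^f)\big]. \label{mart}
\end{equation}
For the second, let $\psi(x,y)$ be a function of a parent $x$ and of its copy $y$ after the
sweeps. Let $Y(\psi)$ be $Z_t^{-1}$ times the weighted sum of $\psi$ over all copies in step $t$,
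and put $P_t\psi(x)=\sum_yP_t(x,y)\psi(x,y)$. Given the population $\mathcal F$ after part 1,
$Y(\psi)$ is a sum of independent compound Poisson variables, so
\begin{equation}
\E[Y(\psi)|\mathcal F]=\xi_t(P_t\psi),\qquad
\Var[Y(\psi)|\mathcal F]=\frac1{Z_t^2}\sum_a\frac{w_a^2}{u_a}\,P_t(\psi^2)(x_a). \label{var}
\end{equation}

\subsection{Comparison on an arbitrary sample}
\label{any}

\begin{theorem}\label{thm:dom}
Fix any couplings, schedule, kernels $P_t$ and observable $f$. The variance of $\gamma_n(f)$
under RWA with population parameter $R$ is at most its variance under WA with parameter $R/3$,
and at most its variance under DF with parameter $R/3$.
\end{theorem}

\begin{pf}
Both competitors use $u'_a=(R/3)\,w_a/\sum_b\kappa(x_a,x_b)w_b$. For DF, $\kappa=1$. For WA,
$\kappa=K$ on pairs with the same boundary condition and $\kappa=0$ otherwise. On any
population, Eq.~(\ref{rule}) gives $u_a\ge u'_a$. Put
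$\Gamma_t(x,x')=\E[\gamma_t(\{x\})\gamma_t(\{x'\})]$. For every $\varphi\ge0$,
\begin{equation}
\E\,\frac1{Z_t^2}\sum_a\frac{w_a^2}{u_a}\varphi(x_a)\le
B_t(\Gamma_{t-1},\varphi):=\frac3R\sum_{x,x'}\Gamma_{t-1}(x,x')\,g_t(x)g_t(x')\,
\kappa(x,x')\,\varphi(x). \label{pair}
\end{equation}
For the competitor, with its own second moments $\Gamma'$, this is an equality. Given
$\mathcal F$, the weights arriving at different configurations are independent. Hence
Eq.~(\ref{var}) gives
\begin{equation}
\Gamma_t(y,y')\le\sum_{x,x'}\Gamma_{t-1}(x,x')g_t(x)g_t(x')P_t(x,y)P_t(x',y')
+\delta_{yy'}B_t\big(\Gamma_{t-1},P_t(\cdot,y)\big),
\end{equation}
again with equality for $\Gamma'$. All coefficients are nonnegative, and
$\Gamma_0(x,x')=\pi_0(x)\pi_0(x')+\delta_{xx'}\pi_0(x)/R\le\Gamma'_0(x,x')$. By induction,
$\Gamma_t\le\Gamma'_t$ entrywise. The terms of Eq.~(\ref{mart}) are orthogonal, so
\begin{equation}
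\Var\gamma_n(f)\le\frac3R\,\pi_0\big((h_0^f)^2\big)
+\sum_{t=1}^nB_t\big(\Gamma'_{t-1},P_t(h_t^f)^2\big).
\end{equation}
The right side is exactly the variance of the competitor.
\end{pf}

The theorem holds at finite $R$ and assumes nothing about mixing. It covers the partition
function of each boundary condition and, with $f-\pi_n(f)$ in place of $f$, the numerator of
the error of a thermal average. Giving the three terms of Eq.~(\ref{rule}) other proportions
changes $R/3$ accordingly. For example, RWA can be made to match WA with $0.9R$ replicas, at the
price of a constant factor in the next theorem.

\subsection{An error bound in terms of rank}
\label{rank}

The relevant states are those visited when the system is heated from the target temperature.
Define the \emph{heating chain} by drawing $X_n$ from $\pi_n$ and then, given $X_t=y$, setting
$X_{t-1}=x$ with probability $\pi_t(x)P_t(x,y)/\pi_t(y)$. For reversible dynamics this means
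running the usual sweeps through the schedule backwards. By induction, $X_t$ has the law
$\rho_t=\pi_th_t$, and
\begin{equation}
\Pr(X_{t-1}=x,\,X_t=y)=\pi_t(x)P_t(x,y)h_t(y). \label{joint}
\end{equation}
Under temperature chaos, the heating chain remains in a state that has become very light, and
$h_t$ is very large there. The following condition allows this. It asks only that the chain be
close to equilibrium relative to its own neighborhood.

Call step $t\ge1$ \emph{$(M,A,\delta)$-regular} if there are one of the $m$ radii $r$, at most
$M$ disjoint sets $C_k$ of diameter at most $r$, and numbers $\lambda_k\ge0$ with
$\sum_k\lambda_k\le1$, such that with probability at least $1-\delta$, for some $k$,
\begin{equation}
X_{t-1}\in C_k\quad\text{and}\quad h_t(X_t)\,v_k\le A\lambda_k,\qquad
v_k:=\pi_t(C_k^+)+\frac{\pi_t(O)}{M+1}. \label{regular}
\end{equation}
Here $C_k^+$ is the set of configurations within distance $r$ of $C_k$, and $O$ is the
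complement of $\bigcup_kC_k$. Step $0$ is regular if $h_0(X_0)\le A$ with probability at least
$1-\delta$. The sets and the radius may change from step to step, and the algorithm knows
neither.

For example, if $\rho_t=\sum_k\lambda_k\pi_t(\cdot|C_k)$, then $h_t=\lambda_k/\pi_t(C_k)$ on
$C_k$. The inequality in Eq.~(\ref{regular}) then reads $v_k\le A\pi_t(C_k)$. It says that the
state is resolved from much heavier ones, and that the configurations left out of the list
weigh at most about $M$ times as much as the state.

\begin{theorem}\label{thm:rank}
If steps $0,\dots,n$ are $(M,A,\delta)$-regular, then for every $|f|\le1$ RWA satisfies
\begin{equation}
\E|\gamma_n(f)-\pi_n(f)|\le(n+1)\left[\sqrt{\frac{3m\ell\,(M+1)A}{R}}+2\delta\right].
\end{equation}
\end{theorem}

\begin{pf}
Consider term $t\ge1$ of Eq.~(\ref{mart}). Call a pair $(x,y)$ good if it satisfies
Eq.~(\ref{regular}), and split $h_t^f(y)=\psi_{\rm good}(x,y)+\psi_{\rm bad}(x,y)$ accordingly.
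By Eqs.~(\ref{unbiased}) and (\ref{joint}),
\[
\E|Y(\psi_{\rm bad})-\xi_t(P_t\psi_{\rm bad})|\le2\pi_t(P_t|\psi_{\rm bad}|)\le2\delta .
\]
Put $Q=P_t(\psi_{\rm good}^2)$, which vanishes on $O$. If $x_a\in C_k$, then $V_a\le w(C_k^+)$.
Equation~(\ref{rule}) and Lemma~\ref{lem:rank}(ii) therefore give
\[
\frac{w_a}{u_a}\le\frac{3m\ell}{R}\big[(M+1)w(C_k^+)+w(O)\big].
\]
By Eq.~(\ref{var}),
\begin{equation}
\Var[Y(\psi_{\rm good})|\mathcal F]\le\frac{3m\ell}{R}\sum_k
\xi_t(Q\mathbf 1_{C_k})\,\big[(M+1)\xi_t(C_k^+)+\xi_t(O)\big].
\end{equation}
The two factors in each term are correlated, but only their means are needed. Take the square
root, use $\sqrt{\sum_kz_k}\le\sum_k\sqrt{z_k}$, and apply
$\E\sqrt{z z'}\le\sqrt{\E z\,\E z'}$ to each term. With Eq.~(\ref{unbiased}) this gives
\begin{equation}
\E|Y(\psi_{\rm good})-\xi_t(P_t\psi_{\rm good})|\le
\sqrt{\frac{3m\ell(M+1)}{R}}\;\sum_k\sqrt{\pi_t(Q\mathbf 1_{C_k})\,v_k}.
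\end{equation}
Equations~(\ref{joint}) and (\ref{regular}) imply
$\pi_t(Q\mathbf 1_{C_k})\,v_k\le A\lambda_k\,\rho_{t-1}(C_k)$. By the Cauchy--Schwarz
inequality, the last sum is at most $\sqrt A$.

For the initial term, split $h_0^f$ according to whether $h_0\le A$. The bad part contributes at
most $2\delta$, and the good part has variance at most $A\pi_0(h_0)/R=A/R$. Summing the $n+1$
bounds completes the proof.
\end{pf}

Thus, when $\delta\le\epsilon/[4(n+1)]$, Eq.~(\ref{goal}) holds with a population of order
$n^2MA/\epsilon^2$, up to logarithms. Consider a well-separated state of weight $p$. If the
ordered state weights decay geometrically, one can take $M=O(\log(1/p))$. If they decay as
$k^{-1/\theta}$ with $0<\theta<1$, one can take $M=O(p^{-\theta})$. Proportional resampling
needs $R$ of order $1/p$ to expect even one replica in that state. The proof uses only that the
copy numbers are independent with mean $u_a$ and variance at most $u_a$, so it also covers
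nearest-integer resampling.

The next lemma relates regularity to mixing within states. Call the schedule \emph{slow} if
$\beta_1\sum_{\langle uv\rangle}|J_{uv}|\le1/4$ and $\beta_{t+1}\le(1+1/\nu)\beta_t$ for $t\ge1$.
Let $x_0$ be a ground state.

\begin{lemma}\label{lem:heat}
(i) For $t\le t'$, $\max h_t\le(\max h_{t'})\,\pi_{t'}(x_0)/\pi_t(x_0)$. In particular,
$h_t\le2^\nu$.

(ii) For a slow schedule and any set $C$, $\pi_{t+1}(x|C)\le2\pi_t(x|C)$.

(iii) If in addition $P_{t+1}(x,\cdot)$ is within total variation distance $2^{-\nu}$ of
$\pi_{t+1}(\cdot|C)$ for every $x\in C$, then on $C$
\[
h_t\le2\,\frac{\rho_{t+1}(C)+\pi_{t+1}(C)}{\pi_t(C)}\le\frac4{\pi_t(C)} .
\]
\end{lemma}

\begin{pf}
(i) Applying $P_t$ does not increase a maximum. Every $g_t$ is largest at $x_0$, so the product
of the maxima telescopes. Finally, $h_n=1$ and $\pi_t(x_0)\ge2^{-\nu}$.

(ii) Let $E_C$ be the lowest energy in $C$ and let $\langle H\rangle$ be the mean energy under
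$\pi_t(\cdot|C)$. By Jensen's inequality, the logarithm of the ratio is at most
$(\beta_{t+1}-\beta_t)(\langle H\rangle-E_C)$. For $t=0$ this is at most $1/2$. For $t\ge1$ it is
at most $\ln2$, because $\beta_t(\langle H\rangle-E_C)$ is bounded by the entropy of
$\pi_t(\cdot|C)$ and hence by $\nu\ln2$.

(iii) On $C$, part (i) gives $P_{t+1}h_{t+1}\le\rho_{t+1}(C)/\pi_{t+1}(C)+1$, and part (ii) gives
$g_{t+1}\le2\pi_{t+1}(C)/\pi_t(C)$. Multiply the two bounds.
\end{pf}

In particular, suppose that the heating chain lies, with probability $1-\delta$, in the same set
$C_k$ at times $t-1$ and $t$, and that this set satisfies (iii) and $v_k\le3\pi_t(C_k)$. Then
step $t$ is regular with $A=12$ and $\lambda_k=[\rho_{t+1}(C_k)+\pi_{t+1}(C_k)]/2$. The lemma
also applies to any decoupled subsystem that evolves independently of the rest.

\subsection{Detailed comparison on a family of hard samples}
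\label{hard}

\subsubsection{The samples}

Let $d=3$, let $L$ be a multiple of $8$, and put $D=L^2/8$ and $J_0=N^5$. The nonzero couplings
are the following.
\begin{itemize}
\item Each of the boxes $z<L/2$ and $z>L/2$ is traversed by a path that visits all its sites and
crosses no boundary. The bonds of these two \emph{chains} have coupling $J_0$.
\item The plane $z=L/2$ is divided into $D$ rows of eight consecutive sites. The first three
spins in each row have couplings $(1,1)$ to their neighbors below and above. The fourth has
couplings $(2,-2)$.
\item The last four spins of row $j=1,\dots,D$ form an isolated path, called a \emph{latch},
with couplings $(a_j,b_j,a_j)$, where $b_j=N^{3j}$ and $a_j=Nb_j$.
\item One bond of coupling $1$ joins $(1,1,L)$ to $(1,1,1)$. The boundary condition in the $z$
direction gives it a sign $\tau=\pm1$.
\end{itemize}
The \emph{core} is everything except the latches, including the boundary condition. Its bonds of
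strength $1$ or $2$ are called weak. Their total energy is at most $10D+1\le2L^2$ in absolute
value. The core produces temperature chaos inside every boundary condition, and the latches
make resampling necessary.

\begin{theorem}\label{thm:sep}
On these samples the following statements hold as $L\to\infty$.

(a) There is a slow schedule with $\beta_n=1$ and $n<N^2$ for which RWA, with $N^6$ heat-bath
sweeps per step and $R=N^5$, satisfies Eq.~(\ref{goal}) with
$\epsilon=O(N^{-1/2}\log N)$ at each temperature of the schedule. Its total work is polynomial in
$L$ with probability tending to one.

In (b)--(d), the dynamics consists of single-spin Metropolis or heat-bath updates at sites chosen
independently of the spins, and the lowest temperature is $\beta=1$. In (b) and (c), $R$ and the
expected total number of updates are at most $e^{L^2/500}$.

(b) Run PA with DF or WA, with any schedule that contains some $\beta_*\in[1/4,2/5]$ and any
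resampling scheme whose copy numbers have means $u_a$. With probability tending to one, the run
overestimates either some $\beta_*F_i(\beta_*)$ or $F(1)$ by at least $L^2/250$.

(c) With probability tending to one, annealed importance sampling with any schedule
overestimates $F(1)$ by at least $L^2/250$.

(d) PT with DF or WA, with swaps between neighboring temperatures and any ladder that contains
some $\beta_*\in[1/4,2/5]$, has a mixing time exceeding $e^{L^2/500}$ elementary moves.
\end{theorem}

The schedule in (a) meets the condition in (b), as does every uniform schedule with spacing at
most $0.15$. Each $p_i$ is at least $e^{-2}/8$ for $\beta\le1$, since the boundary conditions
differ in at most one unit bond. Part (a) therefore gives every $\beta F_i$ with an error that
tends to zero in probability.

I first collect the equilibrium properties. All estimates below are for large $L$. A configuration
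is \emph{locked} if all chain bonds are satisfied. The chains then have signs $s_1,s_2$. The
locked configurations form $32$ sets $C_k$, indexed by $(i,s_1,s_2)$. Let $O$ be the unlocked
configurations. For $1/N\le\beta\le1$, bounding the weak energy by $2L^2$ and summing over
broken chain bonds gives
\begin{equation}
\frac{\pi_\beta(O)}{\pi_\beta(C_k)}\le32\,e^{4\beta L^2}
\big[(1+e^{-2\beta J_0})^N-1\big]\le e^{-N^4}. \label{unlocked}
\end{equation}
A chain spin has at most one weak bond. In the same range of $\beta$, one update therefore
unlocks a locked configuration with probability at most
\begin{equation}
e^{-2\beta(J_0-2)}\le e^{-N^4}. \label{leak}
\end{equation}

Let $U$ be the set of locked configurations with $s_1s_2=-1$. Sum over the spins of the middle
plane. In each boundary condition, the weight of the locked configurations with $s_1s_2=+1$,
divided by that of $U$, is
\begin{equation}
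e^{2\beta\tau}\phi(\beta)^D,\qquad\phi(\beta)=\frac{\cosh^32\beta}{\cosh4\beta}.
\end{equation}
With $c=\cosh2\beta$, one has $\phi=c^3/(2c^2-1)$, which decreases until $c^2=3/2$ and then
increases. Both $\phi(1/4)$ and $\phi(2/5)$ are below $0.93<e^{-1/14}$, while $\phi(1)>1.9$.
Consequently, for every $i$,
\begin{equation}
\pi_{\beta_*}(U^c|i)\le3e^{-D/14},\qquad\pi_{\beta=1}(U|i)\le e^{-D/2}. \label{chaos}
\end{equation}
The states that dominate at $\beta=1$ are thus exponentially light at $\beta_*$ within every
boundary condition.

\subsubsection{Limitations of the earlier methods}

\begin{pf}[Proof of Theorem~\ref{thm:sep}(b)]
Let $\mathcal G$ be the event that, after reweighting to $\beta_*$, every $W_i$ is at least
$e^{-D/28}$ times its mean. On the complement of $\mathcal G$ the conclusion holds, since
$D/28>L^2/250$. On $\mathcal G$, the denominators in $u^{\rm DF}$ and $u^{\rm WA}$ are at least
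$e^{-D/28}$ times their means. Equations~(\ref{unbiased}) and (\ref{chaos}) then give, for either
rule,
\[
\E\Big[\mathbf 1_{\mathcal G}\sum_{a:\,x_a\notin U}u_a\Big]\le3Re^{-D/28}\to0 .
\]
So, apart from an event of vanishing probability, either $\mathcal G$ fails or all copies lie in
$U$. By Eq.~(\ref{leak}), the probability that a later update leaves $U$ also tends to zero. If
none does, the final total weight is $w(U)$. The mean of $w(U)$ is at most $e^{-D/2}Z_n$. By
Markov's inequality, $w(U)\le e^{-D/28}Z_n$ with probability tending to one.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:sep}(c)]
Condition on the sequence of updated sites, so that the latches of a replica evolve
independently. Call a latch wrong if its outer bonds are satisfied and its middle bond is not.
Two of its $16$ configurations are wrong, each with excitation energy $2b_j$.

Let $\mu_t$ be the law of latch $j$ after step $t$, and use $\pi_t$, $g_t$, $x_0$ and $H$ for this
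latch alone. If $\mu_{t-1}\ge c\,\pi_{t-1}$ pointwise, then $\mu_t\ge c\,\pi_t/\max g_t$.
Telescoping as in Lemma~\ref{lem:heat}(i) gives
\[
\mu_t(x)\ge\tfrac1{16}\,e^{-\beta_t[H(x)-H(x_0)]}.
\]
At the last step with $\beta_tb_j\le1$, the latch is therefore wrong with probability at least
$e^{-2}/8>1/60$. Each later update changes a wrong latch with probability at most
$e^{-2(a_j-b_j)/b_j}\le e^{-N}$, so with probability tending to one no such change occurs in the
run.

Since $R(59/60)^D\to0$, with probability tending to one every replica ends with a wrong latch. Such
configurations have Gibbs probability at most $De^{-2N^3}$ at $\beta=1$.
Equation~(\ref{unbiased}) and Markov's inequality finish the proof.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:sep}(d)]
This is the persistence argument of Ref.~\cite{WSH}. Let $\Pi$ be the stationary product law of
the ladder, in one boundary condition for WA and in the whole ensemble for DF. Let $\mathcal A$
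be the event that all replicas with $\beta\ge\beta_*$ lie in $U$. By Eq.~(\ref{chaos}),
$\Pi(\mathcal A)\le e^{-D/2}$.

Start from $\Pi(\cdot|\mathcal A)$. Every elementary move preserves $\Pi$, so the law of the chain
killed on leaving $\mathcal A$ remains pointwise below the initial law. It suffices to bound the
exit probability of one move from that law. For a spin update it is at most $e^{-N^4}$. The only
other move that can exit is the swap of $\beta_*$ with its hotter neighbor. By reversibility, its
flow out of $\mathcal A$ equals its flow into $\mathcal A$. An inward move requires the replica at
$\beta_*$ to be outside $U$ and all colder ones to be in $U$. The exit probability is thus at most
$\pi_{\beta_*}(U^c)/\pi_{\beta_*}(U)\le4e^{-D/14}$, with the probabilities conditioned on $i$ for
WA. After $e^{L^2/500}$ moves, the chain is still in $\mathcal A$ with probability tending to one.
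\end{pf}

\subsubsection{The ranked weighted average method}

\begin{pf}[Proof of Theorem~\ref{thm:sep}(a)]
Take $\beta_t=(1+1/\nu)^{t-n}$ for $1\le t\le n$, with the smallest $n$ that makes the schedule
slow. Then $n=O(ND\log N)<N^2$. In each step, update every spin by the heat-bath rule at the times
of its own rate-one Poisson clock, for a time $s=N^6$. The core and the latches evolve
independently, so $h_t$ is a product of a core factor and $D$ latch factors. The argument below
applies unchanged if the schedule is stopped early, and $n$ now denotes the chosen last step.

I use Dobrushin's mixing criterion \cite{Dobrushin} in the following form. Let $c_{uv}$ be the
largest change in the heat-bath probability at $u$ caused by flipping $v$. It satisfies
$c_{uv}\le\tanh(\beta|J_{uv}|)$. If $\alpha=\max_u\sum_vc_{uv}<1$, then from any start the total
variation distance from equilibrium at fixed boundary condition is at most $Ne^{-(1-\alpha)s}$.
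Indeed, when two copies are coupled with common clocks, the largest single-site disagreement
probability decays at rate at least $1-\alpha$.

\emph{The latches.} Lemma~\ref{lem:heat}(i) bounds each latch factor by $(1/2)/(1/16)=8$. Let
$t<n$. If $\beta_tb_j\ge N$, the same lemma gives the bound $1+7e^{-2N}$. If
$\beta_{t+1}a_j\le1$, then $\alpha\le\tanh1+1/N\le4/5$. Since $h_{t+1}$ has mean one under
$\pi_{t+1}$, the factor is then at most $(1+32e^{-s/5})\max g_{t+1}^{(j)}$, where $g^{(j)}$ refers
to latch $j$.

At $t=0$ every latch is of the second kind. For $t\ge1$, a latch of neither kind has
$\frac12N^{-3j-1}<\beta_t<N^{-3j+1}$, which holds for at most one $j$.
Lemma~\ref{lem:heat}(ii), applied to all latches together, gives
$\prod_j\max g_{t+1}^{(j)}\le2$. The product of the latch factors is therefore at most $17$ for
all $t$.

In the next three paragraphs, $h_t$, $g_t$, $\pi_t$ and $x_0$ refer to the core, and $t<n$.

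\emph{Hot core: $\beta_{t+1}J_0\le\ln N$.} Write $\beta=\beta_{t+1}$. Without the weak bonds, the
chains give $\alpha=\tanh2\beta J_0$. Because $\tanh$ is $1$-Lipschitz, the weak bonds add at most
$6\beta$. Thus
\[
1-\alpha\ge\frac2{N^4+1}-\frac{6\ln N}{N^5}\ge N^{-4},
\]
and each boundary condition equilibrates to within $Ne^{-N^2}\le2^{-\nu}$.
Lemma~\ref{lem:heat}(iii) and $p_i\ge e^{-2}/8$ give $h_t=O(1)$.

\emph{Frozen core: $\beta_t\ge1/N$.} Start in $C_k$. By Eq.~(\ref{leak}), a chain spin flips with
probability at most $Ns\,e^{-N^4}$. While the chains are fixed, the middle spins are independent,
and one update equilibrates each of them. The distance from $\pi_{t+1}(\cdot|C_k)$ is therefore at
most $Ns\,e^{-N^4}+L^2e^{-s}\le2^{-\nu}$. Lemma~\ref{lem:heat}(iii) gives
\begin{equation}
h_t\le4/\pi_t(C_k)\quad\text{on }C_k , \label{frozen}
\end{equation}
which holds trivially for $t=n$ as well. On $O$, the excitation energy is at least $2J_0-4L^2$, and
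$\beta_{t+1}-\beta_t\ge1/(N\nu)$. Hence $g_{t+1}\le2e^{-N^3}$ and
$h_t\le2^{\nu+1}e^{-N^3}\le1$ on $O$.

\emph{Intermediate core.} Let $t_1$ be the first index with $\beta_{t_1}\ge1/N$, or $n$ if there is
none. For $\beta\le\beta_{t_1}\le2/N$, the weak bonds change every probability by a bounded
factor. If $t_1<n$, all $\pi_{t_1}(C_k)$ are thus bounded below, and the previous paragraph gives
$\max h_{t_1}=O(1)$. If $t_1=n$, then $h_{t_1}=1$.

Now let $t<t_1$ be outside the hot range, so that $\beta_tJ_0\ge\frac12\ln N$. For
$\beta_t\le\beta\le\beta_{t_1}$, the chains without weak bonds are locked with probability at
least $(1+1/N)^{-N}\ge1/e$. The ground state is locked. Hence $\pi_\beta(x_0)$ is within a
constant factor of the inverse number of locked core configurations throughout this interval.
Lemma~\ref{lem:heat}(i) gives $\max h_t=O(1)$.

\emph{Regularity.} Return to the full system. For $\beta_t<1/N$, we have shown $h_t=O(1)$. Use the
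largest radius, take the boundary conditions as the sets, and take $\lambda_i=v_i=p_i$. These
steps, including step $0$, are regular with $A=O(1)$ and $\delta=0$.

For $\beta_t\ge1/N$, use the $32$ sets $C_k$ and the radius $r$ with $L^2\le r<2L^2$. Each $C_k$ has
diameter at most $L^2$, and different ones are at distance at least $(L/2-1)L^2>r$. So
$C_k^+\subset C_k\cup O$, and Eq.~(\ref{unlocked}) gives $v_k\le3\pi_t(C_k)$. If $X_{t-1}$ and
$X_t$ lie in the same $C_k$, then Eq.~(\ref{frozen}) and the latch bound give
$h_t(X_t)v_k=O(1)$. This is Eq.~(\ref{regular}) with $\lambda_k=1/32$ and $A=O(1)$. By
Eqs.~(\ref{joint}), (\ref{unlocked}), (\ref{leak}) and $h_t\le2^\nu$, the remaining event has
probability at most $2^\nu(1+Ns)e^{-N^4}\le e^{-N^3}$.

Theorem~\ref{thm:rank} now applies with $M=32$, $A=O(1)$ and $\delta=e^{-N^3}$. For $R=N^5$ it
gives $\epsilon=O(N^{-1/2}\log N)$. The bound on the work follows from the population bound after
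Lemma~\ref{lem:rank}.
\end{pf}

The latches are needed only for part (c). If their couplings are set to zero, parts (a), (b) and
(d) remain true, and all couplings are at most $N^5$.

\section{CONCLUSIONS AND FUTURE CHALLENGES}
\label{conclusion}

I have introduced a method for thermal boundary conditions that protects light states within each
boundary condition as well as the boundary conditions themselves. With three times the population,
its unbiased estimators have no larger variance than those of the weighted average method or the
diffusion method, on any sample. Under a local equilibrium condition, its cost is set by the rank
of a state rather than by its inverse weight. On explicit samples it replaces exponential work by
polynomial work. The upper bounds use no special property of the Edwards-Anderson energy and
extend directly to other lattice models with finitely many configurations.

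The scope of these results is limited in several ways. Theorem~\ref{thm:dom} compares the methods
under a common Poisson resampling scheme, and it does not count the cost of computing overlaps.
The samples of Theorem~\ref{thm:sep} are constructed and have a wide range of couplings, the lower
bounds concern single-spin dynamics, and the polynomial exponents are far from optimal. I have not
shown that typical Gaussian samples are regular with small $M$ and $A$, so the practical gain on
them remains to be measured. The ranks computed during a run give a natural starting point for
such a study, since they indicate how many states compete with the eventual winner. It would also
be useful to approximate the neighborhood weights in less than quadratic time, and to find an
analogue of the ranked rule for parallel tempering.

\end{document}
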